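# Deviations of the condensed ideal Bose gas: empirical fields, all scales, and exact asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamura and Zagrebnov proved a large deviation principle (LDP) at speed $\kappa^{d-2}$ for one nonnegative linear statistic of the boson point process above the critical density. We prove a joint LDP for the density profile and the full tagged empirical field, at and above the critical density, with a Dirichlet energy as rate function. For their statistic we determine the logarithmic tail asymptotics at every level outside the central limit window, including the range where their rate function is infinite. We also obtain asymptotics up to a factor $1+o(1)$, and find an anomalous second-order term at the edge of the domain of their rate function.

## 1. Setting and previous results

Fix $d\ge3$ and $\beta>0$. Put
$$p_n(x)=(4\pi\beta n)^{-d/2}e^{-|x|^2/4\beta n},\qquad K=\sum_{n\ge1}p_n,\qquad \rho_c=K(0).$$
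Convolution with $K$ has Fourier multiplier $(e^{\beta|p|^2}-1)^{-1}$. For $\rho=\rho_c+\sigma$ with $\sigma\ge0$, the boson point process $\xi$ has the law $\nu_\rho$ defined by
$$\mathbb E e^{-\langle g,\xi\rangle}=\det(1+vKv)^{-1}\exp\big(-\sigma\langle v,(1+vKv)^{-1}v\rangle\big),\qquad v=\sqrt{1-e^{-g}},\tag{1}$$
for $0\le g\in\mathcal B$. Here $\mathcal B$ is the space of bounded measurable real functions with bounded support. Throughout, $\kappa\to\infty$ and
$$a=\kappa^{d-2},\qquad L_\kappa(g)=\kappa^{-d}\langle g(\cdot/\kappa),\xi\rangle .$$

The letter $f$ denotes a nonnegative element of $\mathcal B$ such that $S=\{f>0\}$ has positive measure. Put $s_c=\rho_c\int f$, $s_\rho=\rho\int f$ and $G=(-\beta\Delta)^{-1}$.

The operator $T=\sqrt f\,G\sqrt f$ on $L^2(S)$ is compact, positive and injective. Let $\lambda_1\ge\lambda_2\ge\dots$ be its eigenvalues, and let $w_j$ be the squared coefficients of $\sqrt f$ in an orthonormal eigenbasis. The kernel of $T$ is positive, so $w_1>0$. Define
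$$P(t)=s_ct+\sigma\sum_j\frac{w_jt}{1-t\lambda_j}\quad(t<1/\lambda_1),\qquad I(s)=\sup_{t<1/\lambda_1}\{ts-P(t)\}.$$

**Theorem (Tamura–Zagrebnov [TZ]).** *If $\sigma>0$, then $L_\kappa(f)$ satisfies the LDP with speed $a$ and rate function $I$.*

To my knowledge this is still the best large deviation result for $\nu_\rho$ with $\rho\ge\rho_c$. Since $I=\infty$ below $s_c$, it does not give even the order of the lower tail there. The closest other results are the following.

- Lebowitz, Lenci and Spohn [LLS] proved a volume-order LDP for the particle number when $\rho<\rho_c$.
- Capacity-order LDPs with Dirichlet energy rate functions are known for the lattice free field (Bolthausen–Deuschel [BD]) and for the occupation profile of random interlacements (Li–Sznitman [LS]). Sznitman [Sz] treated upward deviations of monotone local functions of interlacements. These works suggest the form of the rate function in Theorem 1.
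- Deuchert–Li [DL] and Vogel [V] study the finite-volume canonical gas. Their observables are the condensate occupation, the partition function and the loop lengths. A regularized determinant, as in Theorem 3 below, appears in the fluctuation theorem of [V].

## 2. New results

### 2.1 The process-level LDP

Let $\mathcal F$ be the set of measurable functions $F(\xi)$ that depend only on $\xi$ in some cube $B$ and satisfy $|F|\le C(1+\xi(B))$. This is the class of test functions used in [GZ]. The tagged empirical field (cf. [LeS]) is given by
$$R_\kappa(g,F)=\int g(x)\,F\big(\xi(\kappa x+\cdot)\big)\,dx,\qquad g\in\mathcal B,\ F\in\mathcal F .$$
We regard $Z_\kappa=(L_\kappa,R_\kappa)$ as a random element of $\mathbb R^{\mathcal B}\times\mathbb R^{\mathcal B\times\mathcal F}$, with the product topology and product $\sigma$-field.

Let $q=2d/(d-2)$, $\dot H^1=\{h\in L^q(\mathbb R^d):\nabla h\in L^2\}$ and $\mathcal E(u)=\beta\int|\nabla u|^2$. For a complex function $u\in L^q_{\rm loc}$, let $Z[u]$ be the point with coordinates
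$$\int g\,(\rho_c+|u|^2)\,dx\qquad\text{and}\qquad\int g(x)\,\nu_{\rho_c+|u(x)|^2}(F)\,dx .$$

**Theorem 1.** *For every $\rho\ge\rho_c$, $Z_\kappa$ satisfies the LDP with speed $a$ and good rate function*
$$\mathcal I(z)=\begin{cases}\mathcal E(u)&\text{if }z=Z[u],\ u\ge0,\ u-\sqrt\sigma\in\dot H^1,\\ \infty&\text{otherwise.}\end{cases}$$

By contraction, this gives joint LDPs for any finite family of signed linear statistics and nonlinear local averages. The theorem of [TZ] is the case of the single coordinate $L_\kappa(f)$ with $\sigma>0$. At $\rho=\rho_c$ that coordinate has rate $(s-s_c)/\lambda_1$ for $s\ge s_c$, because
$$\lambda_1=\sup_{0\ne h\in\dot H^1}\ \frac{\int f|h|^2}{\mathcal E(h)}.\tag{2}$$

### 2.2 Tails at all scales

Let $D_\kappa(s)$ be the event $\{L_\kappa(f)\ge s\}$ if $s\ge s_\rho$, and $\{L_\kappa(f)\le s\}$ if $0\le s<s_\rho$. With $\gamma(y)=e^{-y}-1+y$, define for $t,s\ge0$
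$$H(t)=\sum_{n\ge1}\frac{p_n(0)}n\int\gamma(ntf(x))\,dx,\qquad J(s)=\sup_{t\ge0}\{t(s_c-s)-H(t)\}.$$

**Theorem 2.** *Let $\sigma>0$. For every choice of $s_\kappa\ge0$ with $\sqrt a\,|s_\kappa-s_\rho|\to\infty$,*
$$-\log\mathbb P(D_\kappa(s_\kappa))\sim\kappa^{d-2}I(s_\kappa\vee s_c)+\kappa^dJ(s_\kappa).$$
*If $\sigma=0$, $0\le s_\kappa<s_c$ and $\kappa^dJ(s_\kappa)\to\infty$, then $-\log\mathbb P(D_\kappa(s_\kappa))\sim\kappa^dJ(s_\kappa)$.*

This covers moderate deviations, levels $s_\kappa\to\infty$, the void probability, and the whole crossover from speed $\kappa^{d-2}$ to speed $\kappa^d$. By (7) below, the two terms are comparable when $s_c-s_\kappa$ has order $\kappa^{-2/3}$ for $d=3$, order $\kappa^{-1}\sqrt{\log\kappa}$ for $d=4$, and order $\kappa^{-1}$ for $d\ge5$.

### 2.3 Exact asymptotics

If $\sigma>0$, then $P'$ is an increasing bijection from $(-\infty,1/\lambda_1)$ onto $(s_c,\infty)$. Write $t=t(s)$ for its inverse.

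Let $\Lambda_\kappa(z)=\log\mathbb Ee^{zaL_\kappa(f)}$, which is given explicitly by (9) below, and let $\Lambda_\kappa^*$ be its Legendre transform. Let $\mathfrak n$ be the standard normal density, and put $m(x)=\int_0^\infty e^{-xy}\mathfrak n(y)\,dy$. Finally, write $\det_2(1-zT)=\prod_j(1-z\lambda_j)e^{z\lambda_j}$ and set
$$e_\kappa=\begin{cases}1&d=3,\\ \dfrac{\|f\|_2^2}{8\pi^2\beta^2}\log\kappa&d=4,\\[2mm] \dfrac{\zeta(d/2-1)\|f\|_2^2}{(4\pi\beta)^{d/2}}\,\kappa^{d-4}&d\ge5,\end{cases}\qquad r(z)=\begin{cases}-\log\det_2(1-zT)&d=3,\\ z^2/2&d\ge4.\end{cases}$$

**Theorem 3.** *Let $\sigma>0$. Uniformly for $s$ in compact subsets of $(s_c,\infty)$,*
$$\mathbb P(D_\kappa(s))=(1+o(1))\,m\big(|t|\sqrt{aP''(t)}\big)\,e^{-\Lambda_\kappa^*(as)},\qquad \Lambda_\kappa^*(as)=aI(s)-e_\kappa\,(r(t)+o(1)).$$
*In particular, for $d=3$ and fixed $s>s_c$ with $s\ne s_\rho$,*
$$\mathbb P(D_\kappa(s))\sim\frac{e^{-\kappa I(s)}}{|t|\sqrt{2\pi\kappa P''(t)}\ \det_2(1-tT)} .$$

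### 2.4 The edge $s=s_c$

Let $\Sigma$ be the area of the unit sphere, and put $c_1=\sigma\Sigma(d-2)^2\beta^{3/2}$. Define $\alpha$, $\tau_\kappa$ and $c_2$ as follows.

| | $\alpha$ | $\tau_\kappa$ | $c_2$ |
|---|---|---|---|
| $d=3$ | $3/2$ | $\kappa^{1/2}$ | $2/(9\beta^{3/2})$ |
| $d=4$ | $2$ | $(\kappa^2/\log\kappa)^{2/5}$ | $3/(160\beta^2)$ |
| $d\ge5$ | $2$ | $\kappa^{4/5}$ | $\Sigma\,\zeta(d/2-1)/\big(2d(4\pi\beta)^{d/2}\big)$ |

**Theorem 4.** *Let $\sigma>0$, and let $f$ be the indicator of the unit ball. For every $y\in\mathbb R$,*
$$\log\mathbb P\big(L_\kappa(f)\le s_c+y\tau_\kappa^{-3/2}\big)=-\sigma\beta(d-2)\Sigma\,a+\frac a{\sqrt{\tau_\kappa}}\Big(\min_{\theta>0}\{y\theta+c_1\theta^{-1/2}+c_2\theta^\alpha\}+o(1)\Big).$$

For example, let $d=3$ and $N=4\pi\beta\sigma\kappa$. The probability that the ball of radius $\kappa$ has density at most $\rho_c$ is
$$\exp\Big\{-N+\Big(\tfrac43\big(\tfrac23\big)^{1/4}+o(1)\Big)N^{3/4}\Big\}.$$

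### 2.5 The conditioned gas

**Corollary 5.** *Let $\sigma>0$, $s>s_c$, $s\neq s_\rho$ and $t=t(s)$. Put*
$$u_s=\sqrt\sigma\,\big(1+tG\sqrt f(1-tT)^{-1}\sqrt f\big),$$
*which solves $-\beta\Delta u=tfu$. Conditionally on $D_\kappa(s)$, each coordinate of $Z_\kappa$ converges in probability to the corresponding coordinate of $Z[u_s]$.*

In this averaged sense, the conditioned gas near $\kappa x$ is the equilibrium gas with condensate density $u_s(x)^2$.

## 3. Known facts used

**(F1) Cox representation [E].** Let $\phi$ be the continuous, centered, circular complex Gaussian field with $\mathbb E\phi(x)\overline{\phi(y)}=K(x-y)$. Let $\Pi_\psi$ be the Poisson law with intensity $|\psi|^2dx$. Then $\mathbb E\,\Pi_{z+\phi}=\nu_{\rho_c+|z|^2}$ for every $z\in\mathbb C$. Indeed, (1) is the Gaussian integral $\mathbb E\exp(-\|v(z+\phi)\|_2^2)$ with $|z|^2=\sigma$.

**(F2) Decomposition [TI].** In law, $\xi=\xi^0+\xi^1$, where $\xi^0$ and $\xi^1$ are independent point processes whose Laplace functionals are the two factors in (1).

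**(F3) Loop representation [AFY].** The process $\xi^0$ is the point set of a Poisson process of Gaussian loops. Explicitly, for $0\le g\in\mathcal B$,
$$\log\mathbb Ee^{-\langle g,\xi^0\rangle}=\sum_{n\ge1}\frac{p_n(0)}n\int\mathbb E\Big[e^{-\sum_{j=0}^{n-1}g(x+\omega^n_j)}-1\Big]dx .$$
Here $\omega^n$ is the $n$-step bridge from $0$ to $0$ with step density $p_1$. It satisfies $\mathbb E|\omega_j^n|^2\le2d\beta n$.

**(F4) Borell's inequality [Bo].** If a closed set has measure at least $1/2$ under a centered Gaussian measure, then its sum with the Cameron–Martin ball of radius $R$ has measure at least $1-e^{-R^2/2}$.

Using (F4) for a large deviation upper bound is a classical idea; see [Le].

## 4. Proof of Theorem 1

Use (F1), and put $\phi_\kappa=\phi(\kappa\,\cdot)$ and $\Psi_\kappa=\sqrt\sigma+\phi_\kappa$. Given $\phi$, a coordinate of $Z_\kappa$ has mean $A_\kappa(\Psi_\kappa)$, where
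$$A_\kappa(\Psi)=\int g(x)\,\Phi\big(\Psi(x+\cdot/\kappa)\big)\,dx .$$
For the coordinate $L_\kappa(g)$ we have $\Phi(\psi)=|\psi(0)|^2$, and we set $\|\psi\|_*=|\psi(0)|$. For $R_\kappa(g,F)$ we have $\Phi(\psi)=\Pi_\psi(F)$, and we set $\|\psi\|_*=\|\psi\|_{L^2(B)}$. In both cases the corresponding coordinate of $Z[w]$ is $\int g(x)\,\mathbb E\Phi(w(x)+\phi)\,dx$.

In Steps 1–4 we fix finitely many coordinates, and $Z_\kappa$, $A_\kappa$, $Z[\cdot]$ denote the resulting vectors. The norms $\|\cdot\|_p$ are taken on a fixed cube $\Omega$, large enough to contain every point at which $\Psi$ is evaluated for $\kappa\ge1$.

**Step 1: a continuity estimate.** We claim that
$$|\Phi(\psi)-\Phi(\psi')|\le C(1+\|\psi\|_*^2+\|\psi'\|_*^2)\min(1,\|\psi-\psi'\|_*).\tag{3}$$
This is immediate for $|\psi(0)|^2$. In the other case, let $\pi,\pi'$ be the densities of the two Poisson laws on $B$ with respect to the unit-rate Poisson law. Summing over the number of points gives
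$$\int\sqrt{\pi\pi'}=\exp\Big(-\tfrac12\int_B(|\psi|-|\psi'|)^2\Big).$$
Hence $\int(\sqrt\pi-\sqrt{\pi'})^2\le\min(2,\|\psi-\psi'\|_*^2)$. Also $\Pi_\psi(F^2)^{1/2}\le C(1+\|\psi\|_*^2)$. Applying Cauchy–Schwarz to $\int F(\sqrt\pi+\sqrt{\pi'})(\sqrt\pi-\sqrt{\pi'})$ proves (3).

For $p\ge2$, Jensen's inequality and Fubini's theorem give
$$\int_{\operatorname{supp}g}\|\Psi(x+\cdot/\kappa)\|_*^p\,dx\le C\|\Psi\|_p^p.$$
Integrate (3), using Hölder's inequality with exponents $q/2$ and $d/2$ and the bound $\min(1,y)^{d/2}\le y$. Uniformly in $\kappa$, we obtain
$$|A_\kappa(\Psi)-A_\kappa(\Psi')|\le C(1+\|\Psi\|_q^2+\|\Psi'\|_q^2)\,\|\Psi-\Psi'\|_2^{2/d}.\tag{4}$$
The same bound holds for $Z[\cdot]$ in place of $A_\kappa$. To see this, apply (3) to $\Psi(x)+\phi$ and $\Psi'(x)+\phi$, take expectations, and use Hölder's inequality again.

**Step 2: a uniform law of large numbers.** For $\ell\ge0$ let
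$$\mathcal K_\ell=\{\sqrt\sigma+h:\ h\in\dot H^1\text{ complex},\ \mathcal E(h)\le\ell\}.$$
By the Sobolev and Rellich theorems, $\mathcal K_\ell$ is bounded in $L^q(\Omega)$ and compact in $L^2_{\rm loc}$. We claim that
$$\sup_{w\in\mathcal K_\ell}|A_\kappa(w+\phi_\kappa)-Z[w]|\to0\quad\text{in probability.}\tag{5}$$

First let $w$ be a step function, constant on each box of a finite partition of $\Omega$. Let $g$ be the indicator of a closed box interior to one of these boxes. The field $\phi$ is ergodic because $K(x)\to0$ at infinity. The ergodic theorem therefore gives $A_\kappa(w+\phi_\kappa)\to Z[w]$ in $L^1(\mathbb P)$. This extends to every $g$ by approximation in $L^1$, since $\mathbb E|\Phi((w+\phi_\kappa)(x+\cdot/\kappa))|$ is bounded uniformly in $x$ and $\kappa$.

Step functions are dense in $L^q(\Omega)$. So for each $\varepsilon>0$, the set $\mathcal K_\ell$ has a finite $\varepsilon$-net in $L^2(\Omega)$ made of step functions whose $L^q$ norms are bounded independently of $\varepsilon$. Since $\mathbb E\|\phi_\kappa\|_q^q$ is finite and independent of $\kappa$, (4) now yields (5).

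**Step 3: the Poisson noise is negligible.** For all $M,\delta>0$ there are $c,C>0$ such that
$$\mathbb P\big(|Z_\kappa-A_\kappa(\Psi_\kappa)|>\delta\mid\phi\big)\le Ce^{-c\kappa^d}\quad\text{on }\{\|\Psi_\kappa\|_q\le M\}.\tag{6}$$

It suffices to treat one coordinate. All expectations in this step are conditional on $\phi$. Splitting space into unit cubes gives $\kappa^dZ_\kappa=\sum_jY_j$, with $O(\kappa^d)$ indices $j\in\mathbb Z^d$. For a fixed cube $B'$, the variable $Y_j$ depends only on $\xi$ in $j+B'$. Moreover $|Y_j|\le C(1+N_j)$, where $N_j=\xi(j+B')$ is Poisson with some mean $\mu_j$.

For $0\le\lambda\le1$ we have $\mathbb Ee^{\lambda(1+N_j)}\le e^{2\lambda(1+\mu_j)}$. In particular, the variables $Y_j/(1+\mu_j)$ are uniformly subexponential. Put $y_j=|\lambda|(1+\mu_j)$ and $p=\min(2,q/2)>1$. For $|\lambda|$ below a fixed constant, these two facts give
$$\log\mathbb Ee^{\lambda(Y_j-\mathbb EY_j)}\le C\min(y_j,y_j^2)\le Cy_j^p .$$

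By Jensen's inequality, $\sum_j(1+\mu_j)^p\le C_M\kappa^d$. Split the indices into a bounded number $k$ of classes such that the cubes $j+B'$ within a class are disjoint. The $Y_j$ within a class are independent. So the probability that their centered sum exceeds $\delta\kappa^d/k$ in modulus is at most
$$2\exp\{-\kappa^d(\lambda\delta/k-C_M\lambda^p)\}.$$
A small $\lambda>0$ gives (6).

**Step 4: the Gaussian estimate.** The Cameron–Martin space of $\phi_\kappa$ is contained in $\dot H^1$. With the unitary Fourier transform, its norm satisfies
$$\tfrac12\|h\|_{\rm CM}^2=\kappa^d\int(e^{\beta|p|^2/\kappa^2}-1)|\hat h(p)|^2dp\ \ge\ a\,\mathcal E(h).$$

Fix $\ell,\delta>0$. Consider the closed set of continuous fields $\eta$ such that
$$\|\eta\|_q\le M\qquad\text{and}\qquad\sup_{w\in\mathcal K_\ell}|A_\kappa(w+\eta)-Z[w]|\le\delta.$$
By (5), for a large fixed $M$ and all large $\kappa$, this set contains $\phi_\kappa$ with probability at least $1/2$.

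Apply (F4) with $R^2=2\ell a$. Outside an event of probability at most $e^{-\ell a}$, we can write $\Psi_\kappa=w+\eta$ with $w\in\mathcal K_\ell$ and $\eta$ in this set. Then $\|\Psi_\kappa\|_q$ is bounded by a constant, and $A_\kappa(\Psi_\kappa)$ is within $\delta$ of $Z[\mathcal K_\ell]$. Together with (6), this gives
$$\mathbb P\big(\operatorname{dist}(Z_\kappa,Z[\mathcal K_\ell])>2\delta\big)\le e^{-\ell a}+Ce^{-c\kappa^d}.$$

**Step 5: the upper bound.** We return to the full product space. If $w\in\mathcal K_\ell$, then $|w|\in\mathcal K_\ell$ and $Z[w]=Z[|w|]$. Hence $\{\mathcal I\le\ell\}=Z[\mathcal K_\ell]$. This set is compact by Step 1, so $\mathcal I$ is a good rate function.

Let $\Gamma$ be measurable and $0<\ell<\inf_{\overline\Gamma}\mathcal I$. The compact set $Z[\mathcal K_\ell]$ is disjoint from $\overline\Gamma$. So there are finitely many coordinates and a $\delta>0$ such that, in these coordinates, the two sets are more than $2\delta$ apart. Step 4 gives $\limsup a^{-1}\log\mathbb P(Z_\kappa\in\Gamma)\le-\ell$.

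**Step 6: the lower bound.** Let $\hat h\in C_c^\infty$. Let $\mathbb P^h$ be the joint law of the field and the points after $\phi_\kappa$ is shifted by $h$. Its relative entropy with respect to $\mathbb P$ is $\frac12\|h\|_{\rm CM}^2=a(\mathcal E(h)+o(1))$.

By (5) and (6), $\mathbb P^h(Z_\kappa\in O)\to1$ for every basic neighborhood $O$ of $Z[\sqrt\sigma+h]$. The entropy inequality
$$\log\mathbb P(E)\ge-\frac{\operatorname{Ent}(\mathbb P^h\,|\,\mathbb P)+\log2}{\mathbb P^h(E)}$$
then gives $\liminf a^{-1}\log\mathbb P(Z_\kappa\in O)\ge-\mathcal E(h)$. Such $h$ are dense in $\dot H^1$, and $h\mapsto Z[\sqrt\sigma+h]$ is continuous by Step 1. The lower bound follows. ∎

## 5. Laplace transforms

### 5.1 Preliminaries

For $\varepsilon\ge0$ put $\mathcal C(\varepsilon)=\sum_jw_j/(\varepsilon+\lambda_j)$. If $\chi\in C_c^\infty$ equals $1$ on $S$, then
$$\mathcal C(0)=\sup_{h\ \rm real}\big\{2\langle\chi,\sqrt fh\rangle-\langle\sqrt fh,G\sqrt fh\rangle\big\}\le\mathcal E(\chi)<\infty .$$
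Thus $I(s_c)=\sigma\mathcal C(0)$ is finite. Being convex, finite and lower semicontinuous on $[s_c,\infty)$, the function $I$ is continuous there. Also $I(s)\sim s/\lambda_1$ as $s\to\infty$.

The function $H$ is $C^1$ and strictly convex, and $H'$ increases from $0$ to $s_c$. Hence $J$ is continuous and nonincreasing, vanishes on $[s_c,\infty)$, and satisfies $J(0)=|S|\sum_np_n(0)/n$.

As $y\downarrow0$, the sum $\sum_nn^{-1-d/2}\gamma(ny)$ is asymptotic to:

- $y^{3/2}\int_0^\infty u^{-5/2}\gamma(u)\,du=\frac43\sqrt\pi\,y^{3/2}$ if $d=3$, by Riemann sums;
- $\frac12y^2\log(1/y)$ if $d=4$, by splitting the sum at $n=1/y$;
- $\frac12\zeta(d/2-1)y^2$ if $d\ge5$, by dominated convergence.

Therefore, as $t\downarrow0$, in these three cases respectively,
$$H(t)\sim\frac{\int f^{3/2}}{6\pi\beta^{3/2}}\,t^{3/2},\qquad H(t)\sim\frac{\|f\|_2^2}{32\pi^2\beta^2}\,t^2\log\frac1t,\qquad H(t)\sim\frac{\zeta(d/2-1)\|f\|_2^2}{2(4\pi\beta)^{d/2}}\,t^2.\tag{7}$$

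Using (F2), write $X^i=\langle f(\cdot/\kappa),\xi^i\rangle$, $Y^i=X^i/\kappa^2$, and $Y=Y^0+Y^1=aL_\kappa(f)$.

### 5.2 The loop part

**Lemma 6.** *Let $H_\kappa(t)=\log\mathbb Ee^{t(\kappa^ds_c-X^0)}$. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $\kappa$ and all $t\ge0$,*
$$(1-\varepsilon)\kappa^dH(t)-C_\varepsilon\le H_\kappa(t)\le\kappa^dH(t).$$
*Moreover, $-\log\mathbb P(X^0=0)\sim\kappa^dJ(0)$.*

*Proof.* Put $f_{n,\kappa}(x)=\frac1n\sum_{j<n}f(x+\omega_j^n/\kappa)$. By (F3),
$$H_\kappa(t)=\kappa^d\sum_n\frac{p_n(0)}n\,\mathbb E\int\gamma(ntf_{n,\kappa})\,dx .$$
Convexity of $\gamma$ gives the upper bound.

For the lower bound, note that $\int\gamma(yf)\ge c\min(y,y^2)$ and $0\le\gamma'(yf)\le C\min(1,y)$ for all $y\ge0$. The tangent line inequality then gives
$$\int\gamma(yf_{n,\kappa})\ge\big(1-C\|f_{n,\kappa}-f\|_1\big)\int\gamma(yf).$$
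Translations are continuous in $L^1$. So there is a $\delta>0$ such that $C\,\mathbb E\|f_{n,\kappa}-f\|_1\le\varepsilon/2$ whenever $n\le\delta\kappa^2$.

Put $\tau=\kappa^2t$. Since $\gamma(y)\le y$, the terms with $n>\delta\kappa^2$ contribute at most $C_\delta\tau$ to $\kappa^dH(t)$. Hence
$$H_\kappa(t)\ge(1-\varepsilon/2)\kappa^dH(t)-C_\delta\tau.$$
By (7) and convexity, $H(t)\ge c\min(t,t^\alpha)$, with $\alpha$ as in §2.4. So $\kappa^dH(t)\ge c\tau\min(\kappa,\sqrt\tau)$ for $\tau\ge1$. It follows that $C_\delta\tau\le\frac\varepsilon2\kappa^dH(t)+C_\varepsilon$ for large $\kappa$ and all $t$. This proves the lower bound.

Finally, take $g=tf(\cdot/\kappa)$ in (F3) and let $t\to\infty$. This gives
$$-\kappa^{-d}\log\mathbb P(X^0=0)=\sum_n\frac{p_n(0)}n\,\mathbb E\Big|\bigcup_{j<n}(S-\omega_j^n/\kappa)\Big|.$$
The measure of each union is at most $n|S|$ and tends to $|S|$. Dominated convergence completes the proof. ∎

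### 5.3 The operator formulas

Let $G_\kappa$ have Fourier multiplier $\kappa^{-2}(e^{\beta|p|^2/\kappa^2}-1)^{-1}$, so that its kernel is $aK(\kappa(x-y))$. Put $T_\kappa=\sqrt f\,G_\kappa\sqrt f$. Then $\operatorname{Tr}T_\kappa=as_c$. Since $K(x)\le C(1+|x|)^{2-d}$,
$$\|T_\kappa\|_{\rm HS}^2\le C\kappa^{d-4}\int_{|x|\le C\kappa}K(x)^2dx=O(e_\kappa).$$

Let $b_z$ be multiplication by $\kappa^2(e^{zf/\kappa^2}-1)/f$ on $L^2(S)$. The function $k(y)=1/y-1/(e^y-1)$ takes values in $[0,\frac12]$ for $y>0$, and $k(0+)=\frac12$. For $\tau>0$,
$$T-T_\kappa=\kappa^{-2}\sqrt f\,k(-\beta\Delta/\kappa^2)\sqrt f,\qquad |b_{-\tau}|^{-1}=\tau^{-1}+\kappa^{-2}f\big(1-k(\tau f/\kappa^2)\big).\tag{8}$$

Rescaling (1), as in [TZ], gives for real $z\le0$
$$\mathbb Ee^{zY^0}=\det(1-b_zT_\kappa)^{-1},\qquad\log\mathbb Ee^{zY^1}=a\sigma\big\langle\sqrt f,(1-b_zT_\kappa)^{-1}b_z\sqrt f\big\rangle.\tag{9}$$
At $z=-\tau$ the second expression equals $-a\sigma\langle\sqrt f,M_\kappa^{-1}\sqrt f\rangle$, where $M_\kappa=|b_{-\tau}|^{-1}+T_\kappa$. By (8),
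$$\tau^{-1}+T\le M_\kappa\le\tau^{-1}+\|f\|_\infty\kappa^{-2}+T.$$
Inversion reverses the operator order. So for all $\tau,\kappa>0$,
$$a\sigma\,\mathcal C\big(\tau^{-1}+\|f\|_\infty\kappa^{-2}\big)\le-\log\mathbb Ee^{-\tau Y^1}\le a\sigma\,\mathcal C(\tau^{-1}).\tag{10}$$
Letting $\tau\to\infty$ gives
$$\mathbb P(Y^1=0)\ge e^{-aI(s_c)}.\tag{11}$$

**Lemma 7.** *On each compact subset of $\{\operatorname{Re}z<1/\lambda_1\}$, the function $\Lambda_\kappa$ is well defined and analytic for large $\kappa$. On such sets, $(\Lambda_\kappa-aP)/e_\kappa\to r$ uniformly, together with all derivatives.*

*Proof.* Work on a closed rectangle in this half-plane that contains $0$ in its interior. There $b_z=z+O(\kappa^{-2})$, $\partial_zb_z=1+O(\kappa^{-2})$ and $T_\kappa=T+O(\kappa^{-2})$ in operator norm. So $1-b_zT_\kappa$ has a uniformly bounded inverse for large $\kappa$. Hence the right sides of (9) are analytic, and the determinant does not vanish.

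The Laplace transform of a positive measure is singular at its abscissa of convergence (Landau's theorem; see [W, Ch. II, §5]). Therefore (9) holds throughout the interior of the rectangle. There,
$$\partial_z\log\mathbb Ee^{zY^0}=\operatorname{Tr}[(\partial_zb_z)T_\kappa]+\operatorname{Tr}\big[(1-b_zT_\kappa)^{-1}b_zT_\kappa(\partial_zb_z)T_\kappa\big]=as_c+O\big(a\kappa^{-2}+\|T_\kappa\|_{\rm HS}^2\big),$$
$$\log\mathbb Ee^{zY^1}=a(P(z)-s_cz)+O(a\kappa^{-2}).$$
Since $a\kappa^{-2}=O(e_\kappa)$, the family $(\Lambda_\kappa-aP)/e_\kappa$ is locally bounded. By Vitali's theorem it suffices to find its limit at $z=-\tau<0$.

Put $M=\tau^{-1}+T$. By (8), $\kappa^2(M_\kappa-M)\to f/2-f/2=0$ strongly. The resolvent identity gives $\langle\sqrt f,(M^{-1}-M_\kappa^{-1})\sqrt f\rangle=o(\kappa^{-2})$. So $Y^1$ contributes $o(e_\kappa)$ to $\Lambda_\kappa-aP$.

The contribution of $Y^0$ is $H_\kappa(\tau/\kappa^2)$. If $d\ge4$, it is asymptotic to $e_\kappa\tau^2/2$ by Lemma 6 and (7).

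If $d=3$, this contribution equals $-\log\det_2(1-b_{-\tau}T_\kappa)+O(\kappa^{-1})$. The operator $T$ is Hilbert–Schmidt in this dimension, and $0\le T-T_\kappa\le T$. Thus
$$\|T-T_\kappa\|_{\rm HS}^2\le\sum_j\min(\lambda_j,C\kappa^{-2})^2\to0.$$
Since $\det_2$ is continuous in the Hilbert–Schmidt norm [Si, Ch. 9], the limit is $r(-\tau)$. ∎

## 6. Proof of Theorem 3

We follow the tilting method of [BR, CS]. It suffices to let $s$ vary along an arbitrary sequence that converges in $(s_c,\infty)$.

**The exponent.** By Lemma 7, $\Lambda_\kappa-aP$ and its derivatives are $O(e_\kappa)=o(a)$. The function and its first derivative vanish at $0$, since $\mathbb EY=as_\rho=aP'(0)$. As $P''>0$, the equation $\Lambda_\kappa'(t_\kappa)=as$ has a solution $t_\kappa=t\,(1+O(e_\kappa/a))$. Taylor's formula gives
$$\Lambda_\kappa^*(as)=ast-\Lambda_\kappa(t)+O(t^2e_\kappa^2/a).$$
Lemma 7 now gives the stated expansion of $\Lambda_\kappa^*$. We also record that
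$$\Lambda_\kappa^*(as)=aI(s)+O(t^2e_\kappa),\qquad I(s)\asymp t^2.\tag{12}$$

**The tilted law.** Let $\tilde{\mathbb P}$ have density proportional to $e^{t_\kappa Y}$. Put $W=Y-as$ if $t\ge0$, and $W=as-Y$ otherwise. Then
$$\mathbb P(D_\kappa(s))=e^{-\Lambda_\kappa^*(as)}\,\tilde{\mathbb E}\big[e^{-|t_\kappa|W};\,W\ge0\big].\tag{13}$$
Under $\tilde{\mathbb P}$, the variable $W$ is centered, with variance $v^2=\Lambda_\kappa''(t_\kappa)\sim aP''(t)$. Let $\varphi$ be its characteristic function. Since $\Lambda_\kappa'''=O(a)$ locally, $\varphi(\theta/v)\to e^{-\theta^2/2}$.

For each $R$ there is a $c>0$ such that, for large $\kappa$,
$$|\varphi(\theta)|\le e^{-ca\theta^2}\qquad(|\theta|\le R).$$
For small $|\theta|$ this follows from Taylor's formula. For the remaining $\theta$ it follows from $\Lambda_\kappa/a\to P$ and the inequality $\operatorname{Re}P(t+i\theta)<P(t)$. That inequality holds term by term, because $z/(1-z\lambda)=\lambda^{-1}\big((1-z\lambda)^{-1}-1\big)$.

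By Fourier inversion and dominated convergence,
$$\sup_y\Big|v\,\tilde{\mathbb E}g(W-y)-\mathfrak n(y/v)\int g\Big|\to0$$
for every continuous integrable $g$ with compactly supported Fourier transform. The indicator of an interval lies between two such functions with arbitrarily close integrals, for instance its Beurling–Selberg minorant and majorant. So for each fixed $h>0$, uniformly in $y$,
$$\tilde{\mathbb P}(y\le W<y+h)=\frac hv\big(\mathfrak n(y/v)+o(1)\big).\tag{14}$$

**The prefactor.** Pass to a subsequence along which $|t_\kappa|v\to x\in[0,\infty]$. If $x<\infty$, the expectation in (13) tends to $m(x)$, because $W/v$ is asymptotically standard normal.

If $x=\infty$, then by (14) this expectation equals
$$e^{O(h)}\,\frac hv\sum_{j\ge0}e^{-|t_\kappa|jh}\big(\mathfrak n(jh/v)+o(1)\big)=\frac{e^{O(h)}(1+o(1))}{\sqrt{2\pi}\,|t_\kappa|v}.$$
Here we used that $t_\kappa$ is bounded, and that the weights concentrate on $jh=O(1/|t_\kappa|)=o(v)$. Now let $h\downarrow0$ and use $m(x)\sim1/(x\sqrt{2\pi})$ as $x\to\infty$.

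In both cases the expectation is asymptotic to $m(|t|\sqrt{aP''(t)})$. ∎

## 7. Proofs of Theorems 2 and 4 and Corollary 5

We use a variant of the Plachky–Steinebach theorem [PS].

**Lemma 8.** *Let $v_\kappa\to\infty$ and $n_\kappa\in\mathbb R$. Suppose that*
$$v_\kappa^{-1}\big(n_\kappa+\log\mathbb Ee^{\theta W_\kappa}\big)\to\Lambda(\theta)\qquad\text{for all }\theta>0,$$
*where $\Lambda$ is $C^1$ and strictly convex on $(0,\infty)$. If $y_\kappa/v_\kappa\to\Lambda'(\theta_0)$ with $\theta_0>0$, then*
$$v_\kappa^{-1}\big(n_\kappa+\log\mathbb P(W_\kappa\ge y_\kappa)\big)\to\Lambda(\theta_0)-\theta_0\Lambda'(\theta_0).$$

*Proof.* Markov's inequality gives the upper bound. For the lower bound, tilt by $e^{\theta W_\kappa}$ with $\theta>\theta_0$. The tilted log-Laplace transform, divided by $v_\kappa$, tends to $\Lambda(\theta+\cdot)-\Lambda(\theta)$ near $0$. By Markov's inequality, $W_\kappa/v_\kappa\to\Lambda'(\theta)>\Lambda'(\theta_0)$ in tilted probability. Undoing the tilt shows that the lower limit is at least $\Lambda(\theta)-\theta\Lambda'(\theta)$. Let $\theta\downarrow\theta_0$. ∎

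### Proof of Theorem 2

Passing to subsequences, we may assume that $s_\kappa\to s\in[0,\infty]$. We may also assume that either $s_\kappa\le s_c$ for all $\kappa$, or $s_\kappa>s_c$ for all $\kappa$.

**(a) The critical gas.** Suppose that $s_\kappa\le s_c$ and $\kappa^dJ(s_\kappa)\to\infty$. We show that
$$-\log\mathbb P(X^0\le\kappa^ds_\kappa)\sim\kappa^dJ(s_\kappa).\tag{15}$$
This is the assertion of the theorem for $\sigma=0$.

If $0<s<s_c$, apply Lemmas 6 and 8 with $W_\kappa=\kappa^ds_c-X^0$, $v_\kappa=\kappa^d$, $n_\kappa=0$ and $\Lambda=H$.

If $s=0$, the probability eventually lies between $\mathbb P(X^0=0)$ and $\mathbb P(X^0\le\varepsilon\kappa^d)$, for any $\varepsilon>0$. Use Lemma 6, the previous case, and the continuity of $J$.

If $s=s_c$, define $t_\kappa\to0$ by $H'(t_\kappa)=s_c-s_\kappa$, and put $v_\kappa=\kappa^dH(t_\kappa)$. By (7), $H(\theta t_\kappa)/H(t_\kappa)\to\theta^\alpha$. These functions of $\theta$ are convex, so their derivatives also converge, and $t_\kappa H'(t_\kappa)/H(t_\kappa)\to\alpha$. Hence $\kappa^dJ(s_\kappa)\sim(\alpha-1)v_\kappa$, and in particular $v_\kappa\to\infty$. Now apply Lemmas 6 and 8 with $W_\kappa=t_\kappa(\kappa^ds_c-X^0)$, $n_\kappa=0$, $\Lambda(\theta)=\theta^\alpha$ and $\theta_0=1$. This proves (15).

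From now on $\sigma>0$.

**(b) The case $s_\kappa\le s_c$.** Choose $s_\kappa'\in[0,s_\kappa]$ with $\kappa^dJ(s'_\kappa)=\max(\kappa^dJ(s_\kappa),\sqrt a)$. The event $D_\kappa(s_\kappa)$ contains $\{X^1=0,\ X^0\le\kappa^ds_\kappa'\}$. Independence, (11) and (15) give
$$-\log\mathbb P(D_\kappa(s_\kappa))\le aI(s_c)+(1+o(1))\big(\kappa^dJ(s_\kappa)+\sqrt a\big).$$

Conversely, fix $\tau>0$. For every $t\ge\tau/\kappa^2$, Markov's inequality, Lemma 6 and (10) give
$$-\log\mathbb P(D_\kappa(s_\kappa))\ge\kappa^d\{t(s_c-s_\kappa)-H(t)\}+a\sigma\,\mathcal C\big(\tau^{-1}+\|f\|_\infty\kappa^{-2}\big).$$
The supremum of the braces over these $t$ is at least $J(s_\kappa)-H(\tau/\kappa^2)$. By (7), $\kappa^dH(\tau/\kappa^2)=o(a)$. Let $\kappa\to\infty$ and then $\tau\to\infty$. Since $\sigma\mathcal C(0+)=I(s_c)>0$, the two bounds match.

**(c) The case $s_\kappa>s_c$ with $s<\infty$.** If $s>s_c$, apply Theorem 3 and (12) with $t=t(s_\kappa)$. The hypothesis gives $at^2\to\infty$, so the logarithm of the prefactor is $o(at^2)$. The claim follows.

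If $s=s_c$, then eventually $D_\kappa(s_c)\subset D_\kappa(s_\kappa)\subset D_\kappa(s_c+\varepsilon)$ for small $\varepsilon>0$. Use (b), the case just treated, and the continuity of $I$.

**(d) The case $s=\infty$.** For fixed $0<t<1/\lambda_1$, Markov's inequality and Lemma 7 give
$$-\log\mathbb P(D_\kappa(s_\kappa))\ge a\,(ts_\kappa-O(1)).$$

For the converse, use (2) to choose $h$ with $\hat h\in C_c^\infty$, $\int f|h|^2>1$ and $\mathcal E(h)<1/\lambda_1+\varepsilon$. Shift $\phi_\kappa$ by $\sqrt{s_\kappa}\,h$. The relative entropy of this shift is $as_\kappa(\mathcal E(h)+o(1))$.

After the shift, the conditional mean of $L_\kappa(f)/s_\kappa$ given the field tends in probability to $\int f|h|^2>1$. The conditional variance tends in probability to $0$. So $D_\kappa(s_\kappa)$ has shifted probability tending to $1$, and the entropy inequality gives
$$-\log\mathbb P(D_\kappa(s_\kappa))\le as_\kappa(1/\lambda_1+\varepsilon+o(1)).$$
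Since $I(s_\kappa)\sim s_\kappa/\lambda_1$, the proof is complete. ∎

### Proof of Theorem 4

We first compute $\mathcal C(1/\tau)$. Let $u$ be the radial $C^1$ solution of $\beta\Delta u=\tau fu$ with $u(\infty)=1$. Then $u=1-\tau Gfu$, so
$$\mathcal C(1/\tau)=\langle1,(\tau^{-1}+T)^{-1}1\rangle_{L^2(S)}=\tau\int_Su=\beta\Sigma\,u'(1).$$

Put $\ell=\sqrt{\tau/\beta}$. Inside the ball, $u$ is proportional to $|x|^{1-d/2}\mathsf I_{d/2-1}(\ell|x|)$, where $\mathsf I$ denotes the modified Bessel function. Its logarithmic derivative at $|x|=1$ is
$$\mu=\ell\,\mathsf I_{d/2}(\ell)/\mathsf I_{d/2-1}(\ell)\sim\ell\qquad(\ell\to\infty).$$
Matching at the boundary gives $u=1-\frac{\mu}{\mu+d-2}|x|^{2-d}$ outside the ball. Hence $\mathcal C(1/\tau)=\beta\Sigma(d-2)\mu/(\mu+d-2)$, and so
$$\mathcal C(0)=\beta\Sigma(d-2),\qquad\sigma\big(\mathcal C(0)-\mathcal C(1/\tau)\big)\sim c_1\tau^{-1/2}\quad(\tau\to\infty).$$

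Put $v_\kappa=a/\sqrt{\tau_\kappa}$, $n_\kappa=a\sigma\mathcal C(0)$ and $W_\kappa=\tau_\kappa(as_c-Y)$. Since $1\ll\tau_\kappa\ll\kappa^2$, (10) gives for each $\theta>0$
$$n_\kappa+\log\mathbb Ee^{-\theta\tau_\kappa Y^1}\sim c_1\theta^{-1/2}v_\kappa .$$
Lemma 6 and (7) give
$$H_\kappa(\theta\tau_\kappa/\kappa^2)\sim c_2\theta^\alpha v_\kappa.$$
Here we used $|S|=\Sigma/d$ and, for $d=4$, $\log(\kappa^2/\tau_\kappa)\sim\frac65\log\kappa$.

So Lemma 8 applies with $\Lambda(\theta)=c_1\theta^{-1/2}+c_2\theta^\alpha$. This function is strictly convex, and $\Lambda'$ maps $(0,\infty)$ onto $\mathbb R$. The event in the theorem is $\{W_\kappa\ge-yv_\kappa\}$. For $\Lambda'(\theta_0)=-y$ we have
$$\Lambda(\theta_0)-\theta_0\Lambda'(\theta_0)=\min_{\theta>0}\{y\theta+\Lambda(\theta)\},$$
which is the stated limit. ∎

### Proof of Corollary 5

Since $t<1/\lambda_1$, (2) shows that $u\mapsto\mathcal E(u)-t\int fu^2$ is strictly convex on the real functions in $\sqrt\sigma+\dot H^1$. Its critical point $u_s$ is therefore its unique minimizer. In particular $u_s=|u_s|$.

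From $\sqrt f\,u_s=\sqrt\sigma(1-tT)^{-1}\sqrt f$ we get
$$\int fu_s^2=P'(t)-s_c=s-s_c,\qquad\mathcal E(u_s)=\sigma\sum_j\frac{t^2\lambda_jw_j}{(1-t\lambda_j)^2}=tP'(t)-P(t)=I(s).$$
Hence $u_s$ is the unique minimizer of $\mathcal E$ under the constraint $t\int fu^2\ge t(s-s_c)$. Equivalently, $Z[u_s]$ is the unique minimizer of $\mathcal I$ on the closed half-space that defines $D_\kappa(s)$.

Let $O$ be a basic open neighborhood of $Z[u_s]$. Because $\mathcal I$ is good, its infimum over this half-space minus $O$ is strictly greater than $I(s)$. By Theorem 3, $\mathbb P(D_\kappa(s))=e^{-a(I(s)+o(1))}$. The upper bound in Theorem 1 therefore gives $\mathbb P(Z_\kappa\notin O\mid D_\kappa(s))\to0$. ∎
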